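\documentclass[british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{expl}[theo]{Example}
\newtheorem{nota}[theo]{Notation}
\newtheorem{constr}[theo]{Construction}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{rmd}[theo]{Reminder}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfS}{\mathbf{S}}
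\newcommand{\bfT}{\mathbf{T}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Refl}{\mathbf{Ref}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\KH}{\mathit{KH}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Spec}{Spec}

\title{Segal \emph{K}-theory of local systems\\ over fields and Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the group-completion, under direct sum, of the space of local systems of finitely generated projective $R$-modules on an arbitrary connected space, where $R$ is a field or an excellent Dedekind domain. It is a direct sum of $K$-theory spectra of maximal orders and of division algebras. This extends a theorem of Bianchi and Kranhold, which treats the circle over a field. The splitting holds for all additive invariants and is obtained by dévissage in categories of module objects. We also show that the bound on the dimension is sharp: over every regular ring of dimension at least two, the additive $K$-theory of projective modules with an automorphism is non-zero in degree $-2$.
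\end{abstract}

\section{Introduction and overview}

\subsection{Setting and question}

For a ring $R$, let $\bfP(R)$ be the category of finitely generated projective right $R$-modules. For a connected space $X$, let $\Loc(X;R)=\Fun(X,\bfP(R))$ be the category of local systems of such modules, that is, of representations of $\pi_1(X)$ on them. Its \emph{Segal $K$-theory} is the connective spectrum
\[K^S(\Loc(X;R))=\B^\infty\Map(X,\bfP(R)^\simeq)\]
obtained by group-completing with respect to direct sum. If $R$ is a principal ideal domain, then $\bfP(R)^\simeq\simeq\coprod_{d\ge0}\B\GL_d(R)$. Segal $K$-theory is the connective cover of the \emph{additive $K$-theory} $K^\oplus(\Loc(X;R))$, by which we mean non-connective $K$-theory for the split exact structure.

Bianchi and Kranhold \cite{BK} computed these spectra for the circle and a field $\bF$. They showed that the two agree, and that
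\begin{equation}\label{eq:BK}
K^\oplus(\Loc(S^1;\bF))\simeq\bigoplus_{(t)\ne\frm\subset\bF[t]}\ \bigoplus_{r\ge1}K(\bF[t]/\frm),
\end{equation}
where $\frm$ runs through maximal ideals. Their proof uses the normal form of an automorphism. No comparable classification is available for two commuting automorphisms, or for one automorphism over $\Z$. We ask for which $X$ and $R$ a splitting like \eqref{eq:BK} nevertheless exists.

\subsection{Results}

If $V$ is an object with local endomorphism ring, we write $D_V=\End(V)/\rad\End(V)$ for its residue division ring. Over a field, no condition on $X$ is needed.

\begin{atheo}\label{thm:A}
Let $\bF$ be a field and $X$ a connected space. There is a canonical equivalence of $K(\bF)$-modules
\[K^\oplus(\Loc(X;\bF))\simeq\bigoplus_V K(D_V),\]
where $V$ runs through the isomorphism classes of indecomposable finite-dimensional representations of $\pi_1(X)$ over $\bF$.
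\end{atheo}

For $X=S^1$ the indecomposables are the modules $\bF[t]/\frm^r$, and we recover \eqref{eq:BK}. Even in this case something is gained: for imperfect $\bF$, the equivalence in \cite[Rmk.\,3.8]{BK} is a non-canonical one of spectra only. For the torus $X=(S^1)^n$, Theorem~\ref{thm:A} computes the Segal $K$-theory of $n$ commuting automorphisms.

Now let $R$ be an excellent Dedekind domain with fraction field $Q$. Excellence is automatic if $Q$ has characteristic zero or if $R$ is of finite type over a field. Let $V$ be an indecomposable representation of $\pi_1(X)$ over $Q$ that contains an invariant $R$-lattice. We will see that such a lattice $L_V$ can be chosen so that the image $\cO_V$ of $\End(L_V)$ in $D_V$ is a maximal order. Fix one for each isomorphism class $V$.

An \emph{exceptional pair} $(\frp,W)$ consists of a non-zero prime $\frp\subset R$ and the isomorphism class of an indecomposable representation $W$ over the completion $\hat R_\frp$ which is a summand of the completion of some object of $\Loc(X;R)$, but not of the completion of any $L_V$. The ring $D_W$ is then a finite-dimensional division algebra over $R/\frp$. Our main result is the following.

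\begin{atheo}\label{thm:B}
Let $R$ be an excellent Dedekind domain and $X$ a connected space. There is an equivalence of $K(R)$-modules
\[K^\oplus(\Loc(X;R))\simeq\bigoplus_V K(\cO_V)\ \oplus\bigoplus_{(\frp,W)\ \mathrm{exceptional}}K(D_W).\]
\end{atheo}

In both theorems the right-hand side is connective, so they also compute Segal $K$-theory. For the circle and the integers, the index sets can be made explicit (Example~\ref{ex:Z}), and we obtain
\begin{equation}\label{eq:Z}
\B^\infty\Map\Bigl(S^1,\coprod_{d\ge0}\B\GL_d(\Z)\Bigr)\simeq
\bigoplus_{r\ge1}\Bigl(\bigoplus_f K(\cO_f)\oplus\bigoplus_q K(\bF_q)\Bigr).
\end{equation}
Here $f\in\Z[t]$ runs through the monic irreducible polynomials with $f(0)=\pm1$, the ring $\cO_f$ is the ring of integers of $\Q[t]/f$, and $q$ runs through the prime powers.

\begin{rmk}
The equivalences are induced by explicit additive functors, and these induce equivalences on every additive invariant, for example on topological Hochschild homology. All that we use about $\Loc(X;R)$ is that it has kernels and that its morphism modules are finitely generated. The results therefore apply as well to finitely generated modules over a finite $R$-algebra, and to coherent sheaves on a proper $R$-scheme. Theorem~\ref{thm:A} also extends to all abelian categories of finite length. See Theorems~\ref{thm:field} and~\ref{thm:ded}.
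\end{rmk}

\begin{rmk}
In \cite[Rmk.\,1.2]{BK} the authors ask for the multiplicative structure of \eqref{eq:BK}. Corollary~\ref{cor:ring} describes the graded ring of homotopy groups for perfect $\bF$. In characteristic zero it identifies the $E_\infty$-ring with the $K$-theory of a semisimple tensor category.
\end{rmk}

One might hope that over any regular ring, $K^\oplus(\Loc(X;R))$ splits into $K$-theory spectra of regular noetherian rings. This fails in every dimension above one.

\begin{atheo}\label{thm:C}
Let $R$ be a commutative ring with a prime $\frp$ such that $R_\frp$ is a regular local ring of dimension two, and let $X$ be a connected space with $H^1(X;\Z)\ne0$. Then $K^\oplus_{-2}(\Loc(X;R))$ contains an element of infinite order.
\end{atheo}

Regular noetherian rings have no negative $K$-groups. For an excellent regular domain $R$, the following conditions are therefore equivalent:
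\begin{enumerate}
\item $\dim R\le1$;
\item for every connected $X$, the spectrum $K^\oplus(\Loc(X;R))$ is a direct sum of $K$-theory spectra of regular noetherian rings, not necessarily commutative;
\item $K^\oplus(\Loc(S^1;R))$ is connective.
\end{enumerate}
We do not determine the connective cover when $\dim R\ge2$.

\subsection{Related work}

The closest result is \eqref{eq:BK}. Its proof in \cite{BK} rests on the Auslander--Sherman description \cite{She} of the fibre of the map from additive to Quillen $K$-theory in terms of coherent functors, and on showing that these functors have finite length. For modules over an Artin algebra, this finiteness amounts to finite representation type. We also use coherent functors \cite{Aus}, but need no finiteness for them. The problem of replacing $S^1$ by another space is raised in \cite[\S1.3]{BK}. As explained there, tori are of particular interest because commuting automorphisms enter Grayson's weight filtration \cite{Gra}.

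For a finite-dimensional algebra of finite global dimension with separable semisimple quotient, additive invariants do not see the radical. This is due to Keller \cite{Kel} and Tabuada--Van den Bergh \cite{TV}; see \cite{RS,Goo} for dg algebras. The idea of constructing an inverse in a Grothendieck group of bimodules comes from \cite{TV,RS}. The endomorphism rings that occur here usually have infinite global dimension, so we construct an inverse only after mapping to the whole category. Filtering by powers of a nilpotent ideal in order to reach a regular category goes back to Auslander and is used in \cite{KL}.

Iyama \cite{Iya} proved that every module over an Artin algebra is a summand of one whose endomorphism ring has finite global dimension. Together with dévissage, this gives another route to Theorem~\ref{thm:A}, although we have not seen that consequence recorded. Dévissage for non-noetherian abelian categories in negative degrees has recently been studied by Efimov \cite{Efi}. We only need Quillen's theorem in non-negative degrees.

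The class in Theorem~\ref{thm:C} comes from a loop in the resolution graph of a normal surface singularity. That such loops give rise to $K_{-2}$ is known from Weibel's work \cite{Wei01}. Our task is to construct such a class uniformly over all base rings and to show that it survives in $\Loc(X;R)$. The first abelian categories with non-zero $K_{-2}$ were found by Neeman \cite{Nee}, and they too consist of coherent functors.

\section{Preliminaries}

\subsection{Additive invariants}

\begin{nota}
Additive and abelian categories are ordinary categories and essentially small. The direct sum of a family of additive categories consists of the finitely supported families of objects. For an object $M$, we let $\add M$ be the full subcategory of summands of finite powers of $M$. If the ambient category is idempotent complete, as is every additive category with kernels, then $\add M\simeq\bfP(\End M)$. We write $\Fun^\oplus$ for additive functors.
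\end{nota}

\begin{rmd}
Let $\St(\bfA)$ be the stable $\infty$-category of bounded complexes in an additive category $\bfA$, with the chain homotopy equivalences inverted. For a stable $\infty$-category $\bfD$, restriction identifies exact functors $\St(\bfA)\to\bfD$ with additive functors $\bfA\to\bfD$ \cite[\S7.4]{BCKW}. The spectrum $K^\oplus(\bfA)$ is the non-connective $K$-theory of $\St(\bfA)$. If $\bfA$ is idempotent complete, its connective cover is $K^S(\bfA)=\B^\infty\bfA^\simeq$ \cite[Cor.\,8.1.3]{HS}.
\end{rmd}

\begin{defi}
By an \emph{additive invariant} we mean a functor $H$ from small stable $\infty$-categories to spectra which preserves filtered colimits and satisfies $H(F)\simeq H(F')+H(F'')$ for each cofibre sequence $F'\to F\to F''$ of exact functors. We abbreviate $H(\bfA)=H(\St(\bfA))$ and $H_*=\pi_*H$. For a ring $\Lambda$, we put $H(\Lambda)=H(\bfP(\Lambda))$.
\end{defi}

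All additive invariants in the sense of \cite{BGT} qualify, including non-connective $K$-theory. Such an $H$ preserves finite products, and hence arbitrary direct sums of additive categories. For additive categories $\bfC$ and $\bfA$, put
\[[\bfC,\bfA]=K_0\bigl(\Fun^\oplus(\bfC,\St(\bfA))\bigr).\]
Each $\sigma\in[\bfC,\bfA]$ induces a homomorphism $H_*(\sigma)\colon H_*(\bfC)\to H_*(\bfA)$. This is compatible with pre- and postcomposition by additive functors.

\subsection{Categories with kernels}

\begin{rmd}
Let $\bfA$ be an additive category with kernels. The category $\hat\bfA$ of finitely presented additive functors $\bfA^{\mathrm{op}}\to\mathbf{Ab}$ is abelian, and its projective objects are the representable functors \cite{Aus,Fre}. The kernel of a map between representable functors is representable, so each object of $\hat\bfA$ has projective dimension at most two. Hence $\St(\bfA)$ is the bounded derived category of $\hat\bfA$. In particular, it has a bounded $t$-structure with heart $\hat\bfA$.
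\end{rmd}

\begin{defi}
Let $\Lambda$ be a ring and $\bfB$ an abelian category. A \emph{$\Lambda$-module in $\bfB$} is an object $B$ with a ring homomorphism $\Lambda\to\End(B)$. These form an abelian category ${}_\Lambda\bfB$, and we put
\[G_n(\Lambda;\bfB)=K_n({}_\Lambda\bfB)\qquad(n\ge0),\]
using Quillen's $K$-groups with respect to all short exact sequences. A ring homomorphism $\Lambda\to\Lambda'$ is a \emph{$G$-equivalence} if restriction $G_*(\Lambda';\bfB)\to G_*(\Lambda;\bfB)$ is bijective for every $\bfB$.
\end{defi}

\begin{lem}\label{lem:heart}
Let $\bfA$ be an additive category with kernels, and let $M$ be an object of any additive category. Then $[\add M,\bfA]\cong G_0(\End M;\hat\bfA)$. Precomposition with an additive functor $\phi\colon\add M\to\add\phi M$ corresponds to restriction along $\End M\to\End\phi M$.
\end{lem}
\begin{proof}
Truncation functors are additive, so $\Fun^\oplus(\add M,\St(\bfA))$ carries the pointwise $t$-structure. It is bounded, because each value of an additive functor is a summand of a power of its value at $M$. Its heart is $\Fun^\oplus(\add M,\hat\bfA)$, which evaluation at $M$ identifies with ${}_{\End M}\hat\bfA$. A stable $\infty$-category with a bounded $t$-structure has the same $K_0$ as its heart, and precomposition is $t$-exact.
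\end{proof}

\subsection{Multiplicity spaces}

\begin{rmd}\label{rmd:KS}
An additive category is \emph{Krull--Schmidt} if each object is a finite sum of objects with local endomorphism rings. This holds if it is idempotent complete and its endomorphism rings are semiperfect \cite[\S4]{Kra}, for instance finite over a complete noetherian local ring.

For an indecomposable $W$ in such a category, let $\mu_W(M)$ be the quotient of $\Hom(W,M)$ by the subgroup of morphisms that are not split monomorphisms. This defines an additive functor $\mu_W$ to $\bfP(D_W)$. The dimension of $\mu_W(M)$ is the multiplicity of $W$ in $M$, and these functors induce an isomorphism
\begin{equation}\label{eq:rad}
\End(M)/\rad\End(M)\cong\prod_W\End_{D_W}(\mu_WM).
\end{equation}
\end{rmd}

\section{Dévissage for module objects}

In this section we reduce the comparison of additive invariants to a question about $G$-equivalences, and give two tools for answering it.

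\begin{prop}\label{prop:crit}
Let $\Phi\colon\bfA\to\bfS$ be an additive functor between additive categories with kernels; it need not preserve kernels. Assume that
\begin{enumerate}
\item each object of $\bfS$ is a summand of an object in the image of $\Phi$;
\item each object of $\bfA$ is a summand of an object $M$ for which $\End M\to\End\Phi M$ is a $G$-equivalence.
\end{enumerate}
Then $H(\Phi)$ is an equivalence for every additive invariant $H$.
\end{prop}
\begin{proof}
Let $M$ be as in the second condition. Write $i\colon\add M\to\bfA$ and $j\colon\add\Phi M\to\bfS$ for the inclusions and $\phi\colon\add M\to\add\Phi M$ for the restriction of $\Phi$, so that $\Phi i=j\phi$. By Lemma~\ref{lem:heart}, both maps
\[\phi^*\colon[\add\Phi M,\bfA]\to[\add M,\bfA],\qquad
\phi^*\colon[\add\Phi M,\bfS]\to[\add M,\bfS]\]
are bijective. Choose $\sigma\in[\add\Phi M,\bfA]$ with $\phi^*\sigma=[i]$. Then $\phi^*\Phi_*\sigma=[\Phi i]=\phi^*[j]$, and therefore $\Phi_*\sigma=[j]$. It follows that
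\begin{equation}\label{eq:inv}
H_*(\sigma)\circ H_*(\phi)=H_*(i),\qquad H_*(\Phi)\circ H_*(\sigma)=H_*(j).
\end{equation}

As $M$ varies, the subcategories $\add M$ form a filtered family with union $\bfA$, and the subcategories $\add\Phi M$ have union $\bfS$. Each element of $H_*(\bfS)$ thus lies in the image of some $H_*(j)$, and the second identity shows that $H_*(\Phi)$ is surjective. An element in the kernel of $H_*(\Phi)$ has the form $H_*(i)(x)$ for some $M$. After enlarging $M$, we may assume that $H_*(\phi)(x)=0$. The first identity then gives $H_*(i)(x)=0$.
\end{proof}

\begin{rmk}\label{rmk:weak}
The proof uses only two properties of restriction along $\End M\to\End\Phi M$. It is injective on $G_0(-;\hat\bfS)$, and its image in $G_0(\End M;\hat\bfA)$ contains the class of $\Hom(-,M)$.
\end{rmk}

\begin{rmd}
We use two theorems of Quillen \cite[\S5, Thms.\,4 and 5]{Qui}. Let $\bfB'$ be a full subcategory of an abelian category $\bfB$, closed under subobjects, quotients and finite sums. \emph{Dévissage} states that $K_*(\bfB')\cong K_*(\bfB)$ if each object of $\bfB$ has a finite filtration with quotients in $\bfB'$. \emph{Localisation} states that if $\bfB'$ is closed under extensions, there is a long exact sequence
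\[\dotsb\to K_1(\bfB)\to K_1(\bfB/\bfB')\to K_0(\bfB')\to K_0(\bfB)\to K_0(\bfB/\bfB')\to0.\]
\end{rmd}

\begin{lem}\label{lem:nil}
If $N$ is a nilpotent ideal in a noetherian ring $\Lambda$, then $\Lambda\to\Lambda/N$ is a $G$-equivalence.
\end{lem}
\begin{proof}
Let $B$ be a $\Lambda$-module in $\bfB$. Let $B_k\subset B$ be the intersection of the kernels of finitely many generators of the left ideal $N^k$. A morphism $g\colon T\to B$ factors through $B_k$ if and only if $ag=0$ for all $a\in N^k$. Hence $\Lambda$ preserves $B_k$, and each element of $N$ maps $B_k$ to $B_{k-1}$. Moreover, $B_0=0$ and $B_k=B$ for large $k$. So dévissage applies to ${}_{\Lambda/N}\bfB\subset{}_\Lambda\bfB$.
\end{proof}

\begin{lem}\label{lem:idem}
Let $\Lambda$ be a finite algebra over a commutative noetherian ring, and let $e\in\Lambda$ be an idempotent. Restriction and the functor $B\mapsto eB$ induce a long exact sequence
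\[\dotsb\to G_n(\Lambda/\Lambda e\Lambda;\bfB)\to G_n(\Lambda;\bfB)\to G_n(e\Lambda e;\bfB)\to\dotsb,\]
ending in a surjection onto $G_0(e\Lambda e;\bfB)$.
\end{lem}
\begin{proof}
The functor $B\mapsto eB$ from ${}_\Lambda\bfB$ to ${}_{e\Lambda e}\bfB$ is exact, and its kernel is ${}_{\Lambda/\Lambda e\Lambda}\bfB$. The right $e\Lambda e$-module $\Lambda e$ is finitely presented. So for $C$ in ${}_{e\Lambda e}\bfB$, the functor $T\mapsto\Hom_{e\Lambda e}(\Lambda e,\Hom(C,T))$ on $\bfB$ is corepresented by an object $\Lambda e\otimes_{e\Lambda e}C$, namely the cokernel of a map between finite powers of $C$. Left multiplication on $\Lambda e$ makes this object a $\Lambda$-module.

This construction is left adjoint to $B\mapsto eB$, and the unit $C\to e\Lambda e\otimes_{e\Lambda e}C$ is invertible. An exact functor with a fully faithful adjoint identifies its target with the quotient by its kernel \cite[III.2, Prop.\,5 and its dual]{Gab}. Now apply localisation.
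\end{proof}

\section{Local systems over a field}

We first deduce a general form of Theorem~\ref{thm:A}, and then turn to products.

\begin{theo}\label{thm:field}
Let $\bfA$ be either an additive category with kernels which is linear over a field and has finite-dimensional morphism spaces, or an abelian category whose objects have finite length. Then
\[\mu=(\mu_V)_V\colon\bfA\to\bfS=\bigoplus_V\bfP(D_V)\]
induces an equivalence on every additive invariant. Here $V$ runs through the isomorphism classes of indecomposables.
\end{theo}
\begin{proof}
In both cases $\bfA$ is Krull--Schmidt, and $\mu$ is essentially surjective. For an object $M$, put $E=\End M$ and $N=\rad E$. By \eqref{eq:rad}, the map $E\to\End\mu M$ is the projection onto $E/N$. In the first case $E$ is a finite-dimensional algebra, so Lemma~\ref{lem:nil} and Proposition~\ref{prop:crit} apply.

In the second case $N$ is still nilpotent, by the Harada--Sai lemma, but $E$ need not be noetherian. We check the two properties in Remark~\ref{rmk:weak}. If $E$ acts on an object $B$ of finite length, then $B_k=\bigcap_{a\in N^k}\ker a$ is a finite intersection. So the filtration from the proof of Lemma~\ref{lem:nil} still exists. As all objects of $\hat\bfS\simeq\bfS$ have finite length, dévissage gives the first property. For the second, take $B=M$. The subfunctors $\Hom(-,M_k)$ filter the $E$-module $\Hom(-,M)$ in $\hat\bfA$, and $N$ annihilates the quotients.
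\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:field} to $\Loc(X;\bF)$ and non-connective $K$-theory. The functor $\mu$ is $\bF$-linear, so it induces a map of $K(\bF)$-modules.
\end{proof}

\begin{nota}
Let $\bF$ be perfect. The semisimple automorphisms then form a tensor subcategory $\bfT\subset\Loc(S^1;\bF)$, which as an additive category is $\bigoplus_{\frm\ne(t)}\bfP(\bF[t]/\frm)$. Let $J_r$ be the unipotent Jordan block of size $r$. The classes $[J_r]$ form a basis of a subring $U\subset K_0^\oplus(\Loc(S^1;\bF))$. Finally, let $\bfT'$ be the tensor category of finite-dimensional algebraic representations $\rho$ of $\SL_2$ together with a semisimple automorphism $s$ commuting with $\rho$.
\end{nota}

\begin{cor}\label{cor:ring}
For a perfect field $\bF$, multiplication is an isomorphism of graded rings
\[K^\oplus_*(\bfT)\otimes_\Z U\cong K^\oplus_*(\Loc(S^1;\bF)).\]
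In characteristic zero, the functor $(\rho,s)\mapsto s\cdot\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ induces an equivalence of $E_\infty$-rings $K^S(\bfT')\simeq K^S(\Loc(S^1;\bF))$.
\end{cor}
\begin{proof}
Define $\Psi\colon\bigoplus_{r\ge1}\bfT\to\Loc(S^1;\bF)$ by $(T_r)_r\mapsto\bigoplus_rT_r\otimes J_r$. For a simple object $\bL=\bF[t]/\frm$, we have $\bL\otimes J_r=\bL[u]/(u-1)^r$, with automorphism $tu$. By the Jordan--Chevalley decomposition, $t$ and $u$ are polynomials in $tu$ over $\bF$. Hence $\bL\otimes J_r$ is cyclic, with local endomorphism ring $\bL[u]/(u-1)^r$. It is therefore isomorphic to $\bF[t]/\frm^r$, and $\Psi$ maps $\End(\bL)=\bL$ isomorphically to its residue field.

It follows that $\mu\Psi$ is an equivalence of categories. By Theorem~\ref{thm:field}, $K^\oplus(\Psi)$ is an equivalence, which is the first claim. In characteristic zero, the isotypic decomposition for $\SL_2$ identifies $\bfT'$ with the source of $\Psi$, and it identifies the given functor with $\Psi$. That functor is additive and preserves tensor products, so it induces a map of $E_\infty$-rings \cite[\S8]{GGN}.
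\end{proof}

The functor on $\bfT'$ is the classical one from the Jacobson--Morozov theorem; see \cite{AK} for its relation to radicals of tensor categories.

\section{Local systems over a Dedekind domain}

This section contains the proof of Theorem~\ref{thm:B}. Throughout, $R$ is an excellent Dedekind domain with fraction field $Q$, and $\bfA$ is an $R$-linear additive category with kernels whose morphism modules are finitely generated.

\begin{nota}
Let $\bfA_Q$ be obtained from $\bfA$ by tensoring the morphism modules with $Q$. It has kernels because $Q$ is flat. For a non-zero prime $\frp$, let $\bfA_\frp$ be obtained by tensoring with $\hat R_\frp$ and then splitting idempotents. All these categories are Krull--Schmidt by Reminder~\ref{rmd:KS}. We write $M_Q$ and $M_\frp$ for the images of an object $M$ of $\bfA$.
\end{nota}

\begin{rmd}\label{rmd:orders}
An \emph{order} in a finite-dimensional division algebra $D$ over $Q$ is a finite $R$-subalgebra which spans $D$. By excellence, the integral closure $R'$ of $R$ in the centre of $D$ is finite over $R$. So the maximal orders in $D$ are the maximal $R'$-orders of a central simple algebra. Consequently each order lies in a maximal one, and maximal orders are hereditary and Morita equivalent to each other \cite[\S\S10, 21]{Rei}. In particular, if $\cO$ is maximal, then finitely generated $\cO$-submodules of $D$-vector spaces are projective, and $\bfP(\cO)$ has kernels. This is our only use of excellence.
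\end{rmd}

\begin{lem}\label{lem:model}
For each indecomposable $V$ in $\bfA_Q$, there is an object $L$ of $\bfA$ with $L_Q\cong V$ such that the map $\End L\to D_V$ has nilpotent kernel and its image is a maximal order.
\end{lem}
\begin{proof}
Start with any $L$ such that $L_Q=V$, and put $\Lambda=\End L$. Choose a maximal order $\cO\subset D_V$ containing the image of $\Lambda$.

We first lift $\cO$ to $\End V$. Choose a finitely generated $R$-submodule $P\subset\End V$ which contains the image of $\Lambda$ and whose image in $D_V$ is $\cO$. There is a finitely generated submodule $C\subset\rad\End V$ with $PP\subset P+C$, and $C\subset PCP$ because $1\in P$. Hence
\[\Lambda'=\sum_{k\ge0}P(CP)^k\]
is a subalgebra of $\End V$ with image $\cO$ in $D_V$. It is finite over $R$, since $\rad\End V$ is nilpotent.

Next, consider the functor $T\mapsto\Hom_\Lambda(\Lambda',\Hom(T,L))$ on $\bfA$. A finite presentation of the left $\Lambda$-module $\Lambda'$ shows that it is represented by the kernel $L'$ of a map between finite powers of $L$. The rule $(ag)(b)=g(ba)$ defines a ring homomorphism $\Lambda'\to\End L'$. Since $\Lambda\to\Lambda'$ becomes invertible over $Q$, evaluation at $1$ is an isomorphism $L'_Q\cong V$. Under it, $\Lambda'$ acts through its inclusion into $\End V$. The image of $\End L'$ in $D_V$ is thus an order containing $\cO$, so it equals $\cO$.

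Finally, among all $L$ with $L_Q\cong V$ for which the image of $\End L$ is a maximal order, choose one for which the ideal $\mathfrak t\subset\End L$ of $R$-torsion elements has minimal length. Suppose that $a\in\mathfrak t$ is not nilpotent. The chain of submodules $a^kR[a]\subset\mathfrak t$ stabilises, so $a^k=a^{2k}b$ for some $k\ge1$ and $b\in R[a]$. Then $a^kb$ is a non-zero idempotent in $\mathfrak t$. Replacing $L$ by its kernel changes neither $L_Q$ nor the image in $D_V$, and it shortens $\mathfrak t$. This is a contradiction. So $\mathfrak t$ is a nil ideal in a noetherian ring, and hence nilpotent. Some power of the kernel of $\End L\to D_V$ lies in $\mathfrak t$, so this kernel is nilpotent too.
\end{proof}

\begin{constr}\label{constr:Phi}
For each isomorphism class $V$ of indecomposables in $\bfA_Q$, fix an object $L_V$ as in Lemma~\ref{lem:model}, and use $(L_V)_Q$ as the representative of $V$. Let $\cO_V$ be the image and $N_V$ the kernel of $\End L_V\to D_V$. For $M$ in $\bfA$, put
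\[\lambda_V(M)=\operatorname{im}\bigl(\Hom(L_V,M)\to\mu_V(M_Q)\bigr).\]
By Reminder~\ref{rmd:orders}, this defines an $R$-linear functor $\lambda_V\colon\bfA\to\bfP(\cO_V)$. We have $\lambda_V(L_V)=\cO_V$, and $\lambda_V(M)=0$ unless $V$ is a summand of $M_Q$.

Let $\frp$ be a non-zero prime and $W$ an isomorphism class of indecomposables in $\bfA_\frp$. The pair $(\frp,W)$ is \emph{exceptional} if $W$ is not a summand of any $(L_V)_\frp$. We set
\[\bfS=\bigoplus_V\bfP(\cO_V)\ \oplus\bigoplus_{(\frp,W)\ \mathrm{exceptional}}\bfP(D_W),
\qquad\Phi(M)=\bigl((\lambda_VM)_V,(\mu_WM_\frp)_{(\frp,W)}\bigr).\]
\end{constr}

We still have to check that $\Phi(M)$ is finitely supported. Let $I(M)$ be the finite set of classes $V$ occurring in $M_Q$. Call $M$ \emph{saturated} if it has $\bigoplus_{V\in I(M)}L_V$ as a summand. Adding this object to $M$ does not change $I(M)$, so each object is a summand of a saturated one. The next lemma therefore shows that $\Phi$ is a functor $\bfA\to\bfS$.

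\begin{lem}\label{lem:sat}
Let $M$ be saturated, let $E=\End M$, and let $e\in E$ be a projection onto $L=\bigoplus_{V\in I(M)}L_V$. Then $\bar E=E/EeE$ has finite length over $R$. The set $J(M)$ of exceptional pairs $(\frp,W)$ such that $W$ occurs in $M_\frp$ is finite, and the functors $\mu_W$ induce an isomorphism
\[\bar E/\rad\bar E\cong\prod_{(\frp,W)\in J(M)}\End_{D_W}(\mu_WM_\frp).\]
\end{lem}
\begin{proof}
Since $M_Q$ lies in $\add L_Q$, we have $\bar E\otimes Q=0$. So $\bar E$ has finite length. It is the product of the rings $\bar E\otimes\hat R_\frp$, almost all of which vanish.

Apply \eqref{eq:rad} to $\End M_\frp=E\otimes\hat R_\frp$. The image of $e$ in the simple factor indexed by $W$ is non-zero exactly when $W$ occurs in $L_\frp$. Hence the largest semisimple quotient of $\bar E\otimes\hat R_\frp$ is the product of the factors indexed by those $W$ which occur in $M_\frp$ but not in $L_\frp$.

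It remains to see that each such $W$ is exceptional. Otherwise $W$ occurs in $(L_V)_\frp$ for some $V\notin I(M)$. As $\mu_V(M_Q)=0$, every endomorphism of $L_V$ that factors through $M$ lies in $N_V$. So every endomorphism of $(L_V)_\frp$ that factors through $M_\frp$ lies in the nilpotent ideal $N_V\otimes\hat R_\frp$. But a projection of $(L_V)_\frp$ onto $W$ is a non-zero idempotent that factors through $M_\frp$, a contradiction.
\end{proof}

\begin{theo}\label{thm:ded}
For every additive invariant $H$, the functor $\Phi$ induces an equivalence
\[H(\bfA)\simeq\bigoplus_VH(\cO_V)\ \oplus\bigoplus_{(\frp,W)\ \mathrm{exceptional}}H(D_W).\]
\end{theo}
\begin{proof}
We apply Proposition~\ref{prop:crit}. The category $\bfS$ has kernels. The first condition holds because $\cO_V$ is a summand of $\Phi(L_V)$ and each $W$ occurs in some $M_\frp$. For the second, we show that $E\to\End\Phi M$ is a $G$-equivalence whenever $M$ is saturated, in the notation of Lemma~\ref{lem:sat}. Fix an abelian category $\bfB$ and abbreviate $G_*=G_*(-;\bfB)$. We have $\End\Phi M=\Gamma\times\Delta$, where
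\[\Gamma=\prod_{V\in I(M)}\End_{\cO_V}(\lambda_VM),\qquad\Delta=\bar E/\rad\bar E.\]

Let $e'\in\Gamma$ be the image of $e$. It projects each $\lambda_VM$ onto its free summand $\lambda_VL=\cO_V$. Therefore $e'\Gamma e'=\prod_{V\in I(M)}\cO_V$. Since each $\lambda_VM$ is projective, we also have $\Gamma e'\Gamma=\Gamma$. By Lemma~\ref{lem:idem}, the map $G_*(\Gamma)\to G_*(e'\Gamma e')$ is bijective.

The homomorphism $eEe=\End L\to e'\Gamma e'$ is surjective. Its kernel $N$ is an ideal of matrices indexed by $I(M)$, with diagonal blocks $N_V$. Choose $m$ with $N_V^m=0$ for all $V\in I(M)$. A composable string of $m\cdot|I(M)|$ matrix entries from $N$ passes through some $L_V$ at least $m+1$ times, so its composite is zero. Thus $N$ is nilpotent, and $G_*(e'\Gamma e')\to G_*(eEe)$ is bijective by Lemma~\ref{lem:nil}.

The composite of these two bijections equals the composite
\[G_*(\Gamma)\to G_*(E)\to G_*(eEe).\]
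Hence the long exact sequence of Lemma~\ref{lem:idem} for $E$ and $e$ splits, and restriction gives an isomorphism $G_*(\Gamma)\oplus G_*(\bar E)\cong G_*(E)$. As $\bar E$ is artinian, Lemma~\ref{lem:nil} gives $G_*(\Delta)\cong G_*(\bar E)$. Altogether, the restriction map
\[G_*(\Gamma\times\Delta)=G_*(\Gamma)\oplus G_*(\Delta)\to G_*(E)\]
is bijective, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The category $\bfA=\Loc(X;R)$ has kernels, because submodules of finitely generated projective $R$-modules are again of this kind. The module $\Hom(M,M')$ is the common kernel of the operators $g\mapsto\gamma g-g\gamma$ on $\Hom_R(M,M')$, for $\gamma\in\pi_1(X)$. It is finitely generated. As these operators span a finitely generated $R$-module, its formation commutes with flat base change.

So $\bfA_Q$ is the category of representations over $Q$ that contain an invariant lattice, and $\bfA_\frp$ is the category of summands of completed lattices. The morphism modules are torsion-free, so the nilpotence condition in Lemma~\ref{lem:model} is automatic. Construction~\ref{constr:Phi} thus agrees with the definitions in the introduction. Now apply Theorem~\ref{thm:ded} to non-connective $K$-theory. The equivalence is $K(R)$-linear because $\Phi$ is $R$-linear.
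\end{proof}

\begin{expl}\label{ex:Z}
We deduce \eqref{eq:Z}. For $X=S^1$ and $R=\Z$, the indecomposables of $\bfA_Q$ are the modules $V=\Q[t]/f^r$, with $r\ge1$ and $f$ as in \eqref{eq:Z}. For these, $\cO_V=\cO_f$. There are countably many exceptional pairs, and each $D_W$ is a finite field. We must show that each $\bF_q$ occurs infinitely often.

Let $q$ be a power of $p$ and let $k\ge1$. Let $t$ act on the group ring $M=\Z[C_{q-1}\times C_{p^k}]$ by a generator of this cyclic group. Then $M_p$ has the summand $W_k=\Z_p[\zeta_{q-1}][C_{p^k}]$. This is a local quotient ring of $\Z_p[t^{\pm1}]$ with residue field $\bF_q$, so it is indecomposable with $D_{W_k}=\bF_q$. The eigenvalues of $t$ on $W_k$ include roots of unity of the orders $q-1$ and $p(q-1)$. The eigenvalues on any $L_V$ are all conjugate over $\Q$, so $(p,W_k)$ is exceptional. The modules $W_k$ have distinct ranks, which proves the claim.
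\end{expl}

\begin{expl}
Let $X=\B C_p$ for a prime $p$, let $R=\Z$, and take the lattices $L_V$ to be $\Z$ and $\Z[\zeta_p]$. Away from $p$ the completed group ring is a maximal order, and there are no exceptional pairs. The indecomposable $\Z_p[C_p]$-lattices are $\Z_p$, $\Z_p[\zeta_p]$ and $\Z_p[C_p]$ \cite[\S34]{CR}. Hence
\[\B^\infty\Map\Bigl(\B C_p,\coprod_{d\ge0}\B\GL_d(\Z)\Bigr)\simeq K(\Z)\oplus K(\Z[\zeta_p])\oplus K(\bF_p).\]
\end{expl}

\section{The higher-dimensional case}

It remains to prove Theorem~\ref{thm:C}. We construct a class in $K_{-2}$ of a hypersurface over $\Z$, and detect its image using reflexive modules over a surface singularity.

\begin{rmd}\label{rmd:desc}
Let $\KH$ denote homotopy $K$-theory \cite{Wei89}. On noetherian schemes, both $K$ and $\KH$ have Mayer--Vietoris sequences for open covers. On regular ones they agree and vanish in negative degrees \cite{TT,Wei89}.

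Let $T$ be a noetherian scheme of finite dimension, and let $\tilde T\to T$ be the blow-up along a closed subscheme $Z$, with exceptional divisor $Y$. Let $Z^{(n)}$ and $Y^{(n)}$ be the infinitesimal thickenings. By \cite{Cis} and \cite[Thm.\,A]{KST}, pullback induces fibre sequences
\begin{gather*}
\KH(T)\to\KH(\tilde T)\oplus\KH(Z)\to\KH(Y),\\
K(T)\to K(\tilde T)\oplus\lim_nK(Z^{(n)})\to\lim_nK(Y^{(n)}).
\end{gather*}
\end{rmd}

\begin{constr}
Put
\[h=z^4+(1+z)(xyz+x^4+y^4),\qquad S_0=\Z[x,y,z]/h.\]
As $h$ is monic in $z$, the ring $S_0$ is free of rank four over $\Z[x,y]$. The element $t=1+z$ is a unit in $S_0$, since $h\equiv1$ modulo $1+z$.

Let $R$ and $\frp$ be as in Theorem~\ref{thm:C}, and let $k$ be the residue field at $\frp$. Map $\Z[x,y]$ to $R$ by sending $x,y$ to elements of $\frp$ that generate $\frp R_\frp$. Then $P=R[z]_{(\frp,z)}$ is a regular local ring with regular parameters $x,y,z$. Put $S=P/h$.

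Let $\tilde T_0$ and $\tilde T$ be the blow-ups of $\Spec S_0$ and $\Spec S$ along the ideal $(x,y,z)$. The initial form of $h$ is $xyz$, so their exceptional divisors are the triangles $Y_0\subset\mathbb P^2_\Z$ and $Y\subset\mathbb P^2_k$ with equation $xyz=0$. The homomorphism $S_0\to S$ induces a map of blow-up squares which restricts to the evident map $Y\to Y_0$.
\end{constr}

\begin{lem}\label{lem:reg}
The scheme $\tilde T$ is regular, and $S$ is a normal local domain of dimension two.
\end{lem}
\begin{proof}
Since $\tilde T$ is proper over the local ring $S$, its closed points lie on $Y$. As $Y$ is a Cartier divisor, $\tilde T$ is regular at every regular point of $Y$. This leaves the three vertices.

At $[1:0:0]$, the blow-up of $\Spec P$ has regular parameters $x$, $y'=y/x$ and $z'=z/x$. There $\tilde T$ has the equation
\[h/x^3=xz'^4+(1+xz')(y'z'+x+xy'^4),\]
whose linear part is $x$. So $\tilde T$ is regular at this point, and by symmetry at $[0:1:0]$. At $[0:0:1]$, with $x'=x/z$ and $y'=y/z$, the equation is
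\[h/z^3=z+(1+z)(x'y'+zx'^4+zy'^4),\]
with linear part $z$. Thus $\tilde T$ is regular. The two-dimensional hypersurface $S$ is therefore regular away from its closed point, and it is normal by Serre's criterion.
\end{proof}

\begin{lem}\label{lem:class}
There is a class $\xi\in K_{-2}(S_0)$ whose image in $K_{-2}(S)$ has infinite order.
\end{lem}
\begin{proof}
Cover $Y_0$ by the complements $U_1$ and $U_2$ of the sections $[1:0:0]$ and $[0:1:0]$. Then $U_1\cap U_2$ is the disjoint union of the open subsets $C=\{xy\ne0\}$ and $\{z\ne0\}$ of $Y_0$. On each thickening of $U_1\cap U_2$, consider the vector bundle $\cO_C$ which is trivial of rank one on $C$ and zero elsewhere. Its Mayer--Vietoris boundaries form a compatible family in the groups $K_{-1}(Y_0^{(n)})$. By the Milnor sequence, this family lifts to $\pi_{-1}\lim_nK(Y_0^{(n)})$. Let $\xi$ be the boundary of such a lift in the second sequence of Reminder~\ref{rmd:desc}.

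We keep the names $U_1$, $U_2$ and $C$ for the preimages in $Y$. Let $\eta\in\KH_{-1}(Y)$ be the Mayer--Vietoris boundary of $[\cO_C]$. By naturality, the image of $\xi$ in $\KH_{-2}(S)$ is the image of $\eta$ under the boundary map $\KH_{-1}(Y)\to\KH_{-2}(S)$. This map is injective, because $\tilde T$ and $\Spec k$ are regular. It thus suffices to show that $\eta$ has infinite order.

A class in $\KH_0$ has a rank at each point, obtained by pulling back to the residue field. For a class on $U_i\subset Y$, this rank is constant on each irreducible component, since the components are regular and connected. As $U_i$ is connected, the rank is constant on $U_i$. So all classes in the image of
\[\KH_0(U_1)\oplus\KH_0(U_2)\to\KH_0(U_1\cap U_2)\]
have constant rank. No non-zero multiple of $[\cO_C]$ has constant rank, and the claim follows from exactness.
\end{proof}

\begin{lem}\label{lem:refl}
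Let $\Refl(S)$ be the category of finitely generated reflexive $S$-modules. The inclusion $\bfP(S)\subset\Refl(S)$ induces an isomorphism $K_{-2}(S)\cong K^\oplus_{-2}(\Refl(S))$.
\end{lem}
\begin{proof}
The category $\Refl(S)$ is the filtered union of the categories $\add M$, where $M$ is reflexive and has $S$ as a summand. Fix such an $M$, put $E=\End M$, and let $e\in E$ be a projection onto $S$.

The functor $\St(\bfP(S))\to\St(\add M)$ is fully faithful. Its Verdier quotient is generated, as a thick subcategory, by the image of $M$. The endomorphism ring spectrum $E'$ of this image has as its underlying spectrum the cofibre of $Ee\otimes^{\mathbb L}_SeE\to E$. So $E'$ is connective with $\pi_0E'=E/EeE$, and localisation gives a fibre sequence
\[K(S)\to K(E)\to K(E').\]

The local rings of $S$ at non-maximal primes are fields or discrete valuation rings, so $M$ is free over them. Hence $E/EeE$ has finite length over $S$, and its negative $K$-groups vanish. The non-positive $K$-groups of a connective ring spectrum agree with those of its $\pi_0$ \cite[Thm.\,9.53]{BGT}. Therefore $K_{-1}(E')=K_{-2}(E')=0$, and $K_{-2}(S)\cong K_{-2}(E)$. Now pass to the colimit over $M$.
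\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The assumption on $X$ makes $\Z$ a retract of $\pi_1(X)$. Then $\Loc(S^1;R)$ is a retract of $\Loc(X;R)$, so we may assume that $X=S^1$. View its local systems as $R[t^{\pm1}]$-modules, and view $S$ as an $R[t^{\pm1}]$-algebra through $t=1+z$. There are additive functors
\begin{align*}
\bfP(S_0)&\to\Loc(S^1;R), & N&\mapsto N\otimes_{\Z[x,y]}R,\\
\Loc(S^1;R)&\to\Refl(S), & M&\mapsto(M\otimes_{R[t^{\pm1}]}S)^{**},
\end{align*}
where $(-)^*$ is the $S$-linear dual. The first is defined because $S_0$ is finite free over $\Z[x,y]$ and $t$ is a unit in $S_0$.

The map $R[t^{\pm1}]\to R[z]/h$ is surjective, so the composite of these functors is the base change $N\mapsto N\otimes_{S_0}S$. By Lemmas~\ref{lem:class} and~\ref{lem:refl}, it sends $\xi$ to an element of infinite order. The image of $\xi$ in $K^\oplus_{-2}(\Loc(S^1;R))$ therefore has infinite order as well.
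\end{proof}

\end{document}
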